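# Critical Mass and First-Order Symmetry Breaking of Kovaton Solutions of the Gross-Pitaevskii Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cooper, Khare, Dawson, Charalampidis and Saxena constructed traps in which flat-top "kovatons" solve the Gross-Pitaevskii equation exactly. For one width, in one and two dimensions, they found numerically that attractive kovatons become unstable at a critical mass, and they expected stable asymmetric states to take over in both cases. We characterize the critical mass for every width in up to three dimensions, find its large-width law, and give a closed equation for it in one dimension. Our main result concerns the order of the transition. We prove that a local minimizer of the attractive energy has at most two zero modes, whatever the trap. We deduce that in every bounded three-dimensional trap with spherical or cubic symmetry, all symmetry-broken stationary states near a nodeless symmetric state are linearly unstable. The same holds near wide square and radial kovatons in two dimensions, where the expected stable branches therefore do not exist.

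## I. Introduction

Optical box traps hold Bose-Einstein condensates at nearly constant density [1]. When the atoms attract, such a condensate survives only up to a critical atom number. Beyond it the cloud either deforms gradually into a nearby stable state, or has no such state available and changes abruptly.

Cooper *et al.* [2] gave an exact model of a uniform condensate. They chose a kink-antikink profile of half-width $q$, called a kovaton after Ref. [3], and solved the Gross-Pitaevskii equation (GPE) for the trap that supports it (see also Refs. [4,5]). For $q=5$ and $g=-1$ their Bogoliubov-de Gennes (BdG) computations gave critical masses $0.653$ in one dimension (1D), $6.5$ for the square and $6.8$ for the disc. In 1D they found stable asymmetric "daughter" branches, and they expected the same in 2D. In 3D they offered only a scaling argument.

The order of such transitions is known in special geometries. Kirr, Kevrekidis and Pelinovsky [6] classified the pitchfork at a simple eigenvalue, and showed that it is continuous for the cubic equation in widely separated double wells. It is also continuous on a ring [7]. On the surface of a sphere, Tononi, Astrakharchik and Petrov [8] found a first-order transition (see also Ref. [9]). Dolbeault and Esteban [10] studied the direction of symmetry-breaking branches for a family of power weights.

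We show that the behavior seen on the sphere is forced by the number of marginal modes, independently of the potential. The proof averages the fourth variation of the energy over these modes. Averaging second variations is a classical device in geometry [11].

Section II determines the critical mass, and Sec. III evaluates it in 1D. Section IV proves the bound on zero modes and relates it to daughter branches. Sections V and VI treat 2D and 3D, and Sec. VII concludes. All results are analytical.

## II. Critical mass of reverse-engineered solutions

### A. Nodeless states

We consider
$$
i\partial_t\psi=(-\nabla^2+V+g|\psi|^2)\psi\quad\text{on }\mathbb R^d,\qquad d\le3, \tag{1}
$$
with $V$ real and bounded. The mass is $M=\int|\psi|^2$ and the energy is $E=\int(|\nabla\psi|^2+V|\psi|^2+\frac g2|\psi|^4)$.

A *nodeless state* is a solution $ue^{-i\omega t}$ with $0<u\in H^2$ for which zero is an isolated eigenvalue of
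$$
L=-\nabla^2+V+gu^2-\omega=-\nabla^2+\nabla^2u/u .
$$
This gap condition says that $\omega$ lies below the continuum of the trap. Reverse engineering starts from a profile $w$ and sets
$$
u=\sqrt M\,w/\|w\|_2,\qquad V_M=\omega+\nabla^2w/w-gu^2 .
$$
Every nodeless state has this form. Kovatons are built from
$$
w_q(x)=\tfrac12[\tanh(q-x)+\tanh(q+x)],\qquad p=\frac{w_q'}{w_q}=\tanh(q-x)-\tanh(q+x).
$$
The *product kovatons* (interval, square, cube) have $w=\prod_i w_q(x_i)$. The *radial kovatons* (disc, ball) have $w=w_q(r)$. In 1D and in the radial case $\nabla^2w/w\to4$ at infinity, and in the product case $L$ is a sum of 1D operators. So all kovatons satisfy the gap condition.

Put $\rho=u^2$ and $\psi=uf$. Then $\psi\in H^1$ exactly when $f$ belongs to the space $\mathcal H$ defined by $\int\rho(|f|^2+|\nabla f|^2)<\infty$, and
$$
\langle uf,Luf\rangle=D(f):=\int\rho|\nabla f|^2 .
$$
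When $uf$ and $u$ have the same mass, this gives the familiar splitting [12]
$$
E[uf]-E[u]=D(f)+\frac g2\int\rho^2(|f|^2-1)^2 . \tag{2}
$$

### B. The stability threshold

Let $\mathcal H_0$ consist of the real $f\in\mathcal H$ with $\int\rho f=0$. Let $\mu_1\le\mu_2\le\cdots$ be the min-max values on $\mathcal H_0$ of
$$
\int w^2|\nabla f|^2\Big/\int w^4f^2 . \tag{3}
$$
By the gap condition and the decay of $w$, they are positive, attained, and tend to infinity. Define
$$
M_j=\frac{\mu_j\|w\|_2^2}{2|g|},\qquad M_c=M_1 .
$$

**Theorem 1.** *For $g>0$, a nodeless state is the unique energy minimizer at its mass, up to phase, and is orbitally stable in $H^1$. For $g<0$, it is orbitally stable if $M<M_c$. Its BdG problem has exactly $\#\{j:M_j<M\}$ eigenvalues with positive real part, and these are real.*

*Proof.* The tools are standard [13,14]. Minimality for $g>0$ follows from Eq. (2). Put $L_+=L+2gu^2$. For a perturbation $v_1+iv_2$, the quadratic part of $E-\omega M$ is $\langle v_1,L_+v_1\rangle+\langle v_2,Lv_2\rangle$, and
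$$
\langle uf,L_+uf\rangle=Q(f):=D(f)+2g\int\rho^2f^2 .
$$
If $g>0$ or $M<M_c$, this quadratic part is coercive in $H^1$ for $v_1,v_2\perp u$. Such coercivity implies orbital stability [13].

The BdG problem is $\lambda v_1=Lv_2$, $\lambda v_2=-L_+v_1$. For $\lambda\ne0$ it forces $v_1\perp u$. Let $P$ project onto $u^\perp$ and put $v_1=L^{1/2}v$. The problem is then equivalent to
$$
Tv=-\lambda^2v,\qquad T=L^{1/2}PL_+L^{1/2}\ \text{ on }u^\perp,
$$
with $v_2=-L_+v_1/\lambda$. The self-adjoint operator $T$ is a form-compact perturbation of the strictly positive operator $L^2$. Its negative spectrum therefore consists of eigenvalues. Their number is the negative index of $Q$ on $\mathcal H_0$, which is $\#\{j:M_j<M\}$. ∎

In particular, an attractive nodeless state is linearly unstable exactly when $Q$ takes a negative value on $\mathcal H_0$. From now on $g<0$.

Derrick's dilation test is one trial function in Eq. (3). By Eq. (2), the second derivative of the energy under mass-preserving dilations of a kovaton is $2Q(d/2+x\cdot\nabla w/w)$. Divided by $M$, this is an affine function of $M$ with negative slope. It therefore changes sign at a finite mass, which is at least $M_c$. This corrects Appendix B of Ref. [2], where it is said to stay positive.

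### C. Wide kovatons

Let $\Omega$ be $(-1,1)^d$ for product kovatons and the unit ball for radial ones. Let $\nu_1\le\nu_2\le\cdots$ be its nonzero Neumann eigenvalues. Appendix A proves the following law.

**Theorem 2.** *As $q\to\infty$,*
$$
M_j=\frac{|\Omega|\,\nu_j}{2|g|}\,q^{d-2}\,(1+o(1)).
$$
*For large $q$, no minimizer of Eq. (3) is even in every coordinate.*

| Shape | interval | square | disc | cube | ball |
|---|---|---|---|---|---|
| Leading term of $\lvert g\rvert M_c$ | $\pi^2/(4q)$ | $\pi^2/2$ | $\approx5.32$ | $\pi^2q$ | $\approx9.07q$ |

## III. One dimension

### A. Parity of the first instability

Put $\zeta(x)=(1+e^{2(x-q)})^{-1}$ and $\theta=1+2e^{-2q}$. Since
$$
w_q=\frac{1-e^{-4q}}{1+e^{-4q}+e^{2(x-q)}+e^{-2(x+q)}},
$$
we have
$$
\zeta/\theta\le w_q\le\zeta\qquad(x\ge0,\ q\ge5). \tag{4}
$$

**Lemma 1.** *For a product kovaton with $q\ge5$ and $d\le3$, no minimizer of Eq. (3) is even in every coordinate.*

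*Proof.* We show that $\pi^2/(q+1)^2$ separates $\mu_1$ from the even sector.

Let $I_n=\int_{\mathbb R}w_q^n$. Then $I_4\le I_2\le I_1=2q$. Integrating in the variable $\zeta$ gives $\int_0^\infty\zeta^4dx\ge q-11/12$, so $I_4\ge2q-2$ by Eq. (4). Take $f=\sin(\pi x_1/I_4)$ for $|x_1|\le I_4/2$, and $f=\pm1$ beyond. Since $w_q\le1$,
$$
\int w_q^2f'^2\le\frac{\pi^2}{2I_4},\qquad \int w_q^4f^2\ge\frac{I_4}2 .
$$
Hence
$$
\sqrt{\mu_1}\le\frac{\pi}{I_4}\Big(\frac{I_2}{I_4}\Big)^{(d-1)/2}\le\frac{2\pi q}{(2q-2)^2}<k_0:=\frac{\pi}{q+1}. \tag{5}
$$

In 1D, $L=A^*A$ with $A=\partial_x-p$, and $A$ maps even functions to odd ones. The Darboux partner is $AA^*=-\partial_x^2+U$, where
$$
U=2-2\tanh(q-x)\tanh(q+x).
$$
Thus $U\ge0$ everywhere and $U\ge2$ for $x\ge q$. For odd $h$,
$$
\int_0^q(h'^2-k_0^2h^2)\ge-k_0\cot k_0\;h(q)^2\ge-h(q)^2,\qquad
\int_q^\infty\big(h'^2+(2-k_0^2)h^2\big)\ge h(q)^2 .
$$
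So $AA^*\ge k_0^2$ on odd functions, and the even spectrum of $L$ lies in $\{0\}\cup[k_0^2,\infty)$. By separation of variables, the same holds in $d$ dimensions for functions even in every coordinate. Since $w^4\le w^2$, the quotient (3) is at least $k_0^2$ on such functions in $\mathcal H_0$. ∎

### B. An equation for the critical mass

**Theorem 3.** *Let $d=1$ and $q\ge5$. Put $a_\pm=\frac12(3\pm\sqrt{9-k^2})$, and let $k$ be the smallest positive root of*
$$
{}_2F_1\Big(a_++\tfrac{ik}2,\;a_-+\tfrac{ik}2;\;3;\;\frac1{1+e^{-2q}}\Big)=0 .
$$
*Then*
$$
\theta^{-2}\le\frac{2|g|M_c}{k^2\,(2q\coth2q-1)}\le\theta^4 .
$$

*Proof.* By Lemma 1, $\mu_1$ is the minimum of Eq. (3) on $x>0$ with $f(0)=0$. Let $k^2$ be the same minimum with $w_q$ replaced by $\zeta$. Equation (4) gives $\theta^{-2}k^2\le\mu_1\le\theta^4k^2$.

In the variable $\zeta$, the Euler equation $(\zeta^2f')'+k^2\zeta^4f=0$ reads
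$$
f_{\zeta\zeta}+\Big(\frac3\zeta-\frac1{1-\zeta}\Big)f_\zeta+\frac{k^2}{4(1-\zeta)^2}f=0 .
$$
Its exponents are $0,-2$ at $\zeta=0$, $\pm ik/2$ at $\zeta=1$, and $a_\pm$ at infinity. The solution of finite energy is therefore
$$
f=(1-\zeta)^{ik/2}\,{}_2F_1\big(a_++\tfrac{ik}2,\,a_-+\tfrac{ik}2;\,3;\,\zeta\big).
$$
It remains to impose $f=0$ at $x=0$ and to use $I_2=2q\coth2q-1$. ∎

Gauss's connection formula at $\zeta=1$ turns the root condition into
$$
kq-\arg\frac{\Gamma(-ik)}{\Gamma(a_+-ik/2)\,\Gamma(a_--ik/2)}=\frac\pi2+O(e^{-2q}).
$$
At $q=5$, dropping the exponentially small term gives $k\approx0.381$ and $|g|M_c\approx0.653$. This is the value computed in Ref. [2].

## IV. The energy landscape at the critical mass

### A. The fourth variation

Write $[f]=2|g|\int\rho^2f$, so that $Q(f)=D(f)-[f^2]$. We use the same letters $D$ and $Q$ for the bilinear forms. A *zero mode* is a function $\phi\in\mathcal H_0$ with $D(\phi,h)=[\phi h]$ for all $h\in\mathcal H$. Equivalently, $u\phi$ is real, orthogonal to $u$, and annihilated by $L_+$.

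**Lemma 2.** *If $\phi$ is a zero mode, then $\phi^2\in\mathcal H$ and $D(\phi^2)=\frac43[\phi^4]$.*

*Proof.* We have $[\phi^4]<\infty$ because $u\phi\in H^1\subset L^4$. Let $\phi_N$ be $\phi$ truncated at $\pm N$. Testing with $h=\phi_N^3$ gives $D(\phi_N^2)=\frac43[\phi\phi_N^3]$. The gap condition gives
$$
\int\rho\phi_N^4\le C\,D(\phi_N^2)+M^{-1}\Big(\int\rho\phi^2\Big)^2 .
$$
Now let $N\to\infty$ and use monotone convergence. ∎

Let $\phi$ be a zero mode. Call a real $\chi\in\mathcal H$ *admissible* if $\int\rho(2\chi+\phi^2)=0$. The path $f=c_\epsilon+\epsilon\phi+\epsilon^2\chi$ then conserves mass for a suitable constant $c_\epsilon=1+O(\epsilon^3)$. With $z=f-1$, the right side of Eq. (2) equals $Q(z)-[z^3]-\frac14[z^4]$. Since $Q(\phi,\cdot)=0$,
$$
E[uf]-E[u]=-\epsilon^3[\phi^3]+\epsilon^4B(\phi,\chi)+O(\epsilon^5), \tag{6}
$$
where
$$
B(\phi,\chi)=Q(\chi)-3[\phi^2\chi]-\tfrac14[\phi^4].
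$$

Suppose that $\phi_1,\dots,\phi_n$ are zero modes, orthogonal and of equal norm in $L^2(\rho)$. For a unit vector $e\in\mathbb R^n$ and real numbers $\alpha,\beta$, set
$$
\phi=\sum_ie_i\phi_i,\qquad s=\frac1n\sum_i\phi_i^2,\qquad \eta=\phi^2-s,
$$
$$
\chi=\alpha s+\beta\eta-m,\qquad m=\big(\alpha+\tfrac12\big)\frac1M\int\rho s .
$$
This $\chi$ is admissible, because $\int\rho\eta=0$.

Let a bar denote the average over $e$, and put $\kappa=3n/(n+2)$. At each point,
$$
\overline\eta=0,\qquad\overline{\phi^4}=\kappa s^2,\qquad\overline{\eta^2}=\overline{\phi^2\eta}=(\kappa-1)s^2 .
$$
Lemma 2 gives $D(s)+\overline{D(\eta)}=\frac43\kappa[s^2]$. Therefore
$$
\overline{Q(\eta)}=\Big(1+\frac\kappa3\Big)[s^2]-D(s).
$$
The cross terms between $\eta$ and $\alpha s-m$ average to zero, and we obtain
$$
\begin{aligned}
\overline B={}&(\alpha^2-\beta^2)D(s)+(2\alpha+3)m[s]-m^2[1]\\
&+\Big\{\Big(1+\frac\kappa3\Big)\beta^2-3(\kappa-1)\beta-\alpha^2-3\alpha-\frac\kappa4\Big\}[s^2].
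\end{aligned} \tag{7}
$$

**Theorem 4.** *In any bounded trap, a nodeless state with three linearly independent zero modes is not a local minimizer of the energy at fixed mass. The number three cannot be lowered.*

*Proof.* Orthonormalize the modes and take $n=3$, $\alpha=-\frac12$, $\beta=\frac34$. Then $m=0$ and $\kappa=\frac95$, so Eq. (7) becomes
$$
\overline B=-\frac5{16}D(s)-\frac1{10}[s^2]<0 . \tag{8}
$$
Hence $B<0$ for some $e$. Choose the sign of $\epsilon$ so that $\epsilon[\phi^3]\ge0$. By Eq. (6), the energy is then lower than $E[u]$ for all small $\epsilon$.

For sharpness take $d=2$ and $V=0$. The Townes soliton minimizes the energy at its mass [15], and translations give it two zero modes. ∎

### B. Daughter branches

Let $d\ge2$. Let $G_0$ be the group of sign changes and permutations of the coordinates, and let $G$ be $G_0$ or $O(d)$. Fix a $G$-invariant nodeless state $u$ in a $G$-invariant trap $V_0$.

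**Lemma 3.** *Suppose $Q\ge0$ on $\mathcal H_0$, and let $K$ be its kernel there. Then $K=K_0\oplus K_1$, where $K_0$ consists of $G_0$-invariant functions. The space $K_1$ is either zero or spanned by zero modes $\phi_1,\dots,\phi_d$. Here $\phi_i$ is odd in $x_i$ and even in the other coordinates, and permutations of the coordinates permute the $\phi_i$.*

*Proof.* Let $0\ne f\in K$ be odd under a reflection in $G_0$. Then $Q(f,1)=-[f]=0$, so $f$ is a zero mode.

Every function odd under this reflection lies in $\mathcal H_0$. Thus $f$ is a ground state of $Q$ on a half-space with a Dirichlet condition. It has a strict sign there and is unique up to a factor. In particular it cannot vanish on a second mirror.

Now split $K$ by parity in each coordinate. Components odd in two coordinates vanish. Those odd in exactly one give $K_1$. If $f$ is even in every coordinate, its part antisymmetric under $x_i\leftrightarrow x_j$ vanishes on both mirrors $x_i=\pm x_j$, and so is zero. ∎

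We say that $u$ has *no stable daughters* if the following holds for some $\delta>0$. For every $G$-invariant trap $V$ with $\|V-V_0\|_\infty<\delta$, each stationary state $\psi$ of $V$ with $\|\psi-u\|_{H^1}<\delta$ is $G$-invariant or linearly unstable. This covers both a fixed trap and the family $V_M$.

**Proposition 1.** *The state $u$ has no stable daughters in each of the following cases:*

- *(a) $Q$ takes a negative value on $\mathcal H_0$;*
- *(b) $Q\ge0$ on $\mathcal H_0$ and $K_1=0$;*
- *(c) $Q\ge0$ on $\mathcal H_0$, and $B(\phi,\chi)<0$ for some $\phi\in K_1$ and some admissible $\chi$.*

*Proof.* We use equivariant Lyapunov-Schmidt reduction [16]. It suffices to treat $G=G_0$, since a nonradial $\psi$ has a rotated copy that is not even in $x_1$.

*Step 1: nearby states are nodeless.* The operator $-\nabla^2+V+g|\psi|^2$ is close to $L+\omega$ as a form on $H^1$. The eigenvalue belonging to $\psi$ is close to $\omega$. By the gap condition it is the lowest eigenvalue and is isolated, so $\psi$ is a nodeless state up to phase.

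By Theorem 1, it is enough to find a negative direction of the Hessian of $E$ at $\psi$ among real functions of the same mass. In case (a), continuity provides one.

*Step 2: reduction.* Parametrize real functions of given mass as $u(c+z)$, with $z\in\mathcal H_0$ small and $c>0$ fixed by the mass. Write
$$
z=\xi+\sum_ie_i\phi_i+z',\qquad \xi\in K_0,\quad z'\perp K\ \text{in }L^2(\rho).
$$
The form $Q$ is a compact perturbation of $D$. So $K$ is finite-dimensional and $Q$ is coercive in $z'$. By the implicit function theorem, $E$ has a unique small critical point in $z'$. This point is a minimum, is equivariant, and depends analytically on $\xi$, $e$, the trap and the mass.

Let $W$ be the minimal value. Nearby stationary states correspond to critical points of $W$, and a negative direction for $W$ gives one for $E$. States with $e=0$ are $G_0$-invariant, which settles case (b).

By symmetry, $W$ is an analytic function of $\xi$ and of $y_i=e_i^2$, symmetric in the $y_i$. At the trap and mass of $u$ it has no quadratic part in $(\xi,e)$, so
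$$
W=W(0)+\ell(\xi)\sum_iy_i+b_1\Big(\sum_iy_i\Big)^2+b_2\sum_iy_i^2+O\big(|(\xi,y)|^3\big), \tag{9}
$$
with $\ell$ linear. Consider a critical point at which $I=\{i:y_i>0\}$ is nonempty. We may use $\xi$ and $(y_i)_{i\in I}$ as coordinates on the slice where the other $e_j$ vanish. As $\delta\to0$, the Hessian in these coordinates tends to that of Eq. (9).

*Step 3: a negative direction.* If $\ell\ne0$, the limiting Hessian is indefinite in a plane $(\xi,y_i)$, and we are done.

Suppose $\ell=0$. Follow the path of Eq. (6) for the pair in (c), with $\phi=\sum e_i\phi_i$. Here $[\phi^3]=0$ by parity. Along the path, $\xi=O(\epsilon^2)$ and $y_i=\epsilon^2e_i^2+O(\epsilon^3)$. Since $W\le E$,
$$
b_1|e|^4+b_2\sum_ie_i^4\le B<0 .
$$
There are three possibilities.

- If $b_2\le0$, then $b_1+b_2<0$, and any $y_i$ with $i\in I$ is a negative direction.
- If $b_2>0$ and $I=\{1,\dots,d\}$, then $b_1+b_2/d<0$, and $(1,\dots,1)$ is a negative direction.
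- If $b_2>0$ and some $j\notin I$, choose $i\in I$. The function $\partial_{y_j}W-\partial_{y_i}W$ vanishes on $y_i=y_j$, so it equals $(y_j-y_i)(2b_2+o(1))$. As $\partial_{y_i}W=0$ and $y_j=0$, we get $\partial_{e_j}^2W=2\partial_{y_j}W<0$.

Each possibility gives instability. ∎

We call the transition of a kovaton family *first order* if three things hold.

1. At $M_c$ the kovaton is not a local minimizer of the energy.
2. For $M$ slightly above $M_c$, every stationary state of mass $M$ in the trap $V_M$, within a fixed $H^1$ neighborhood of the critical kovaton, is linearly unstable.
3. For $M$ slightly below $M_c$, there are unstable asymmetric states that merge with the kovaton as $M\uparrow M_c$.

**Corollary 1.** *If the critical kovaton satisfies (c) and $K_0=0$, the transition is first order.*

*Proof.* Property 1 follows from Eq. (6). Since $K_0=0$, the only nearby state with $e=0$ is the kovaton. Property 2 thus follows from Theorem 1 and Proposition 1.

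For property 3, Step 3 shows that $W$ is strictly concave near zero along one of the rays $y=\tau(1,0,\dots,0)$ or $y=\tau(1,\dots,1)$. For $M<M_c$ its slope at $\tau=0$ is positive, and this slope tends to zero as $M\uparrow M_c$. So $W$ has a critical point on the ray at a small $\tau>0$. By symmetry this is a critical point of $W$ in all variables, and Proposition 1 shows that it is unstable. ∎

## V. Two dimensions

With only two marginal modes, Theorem 4 does not apply, and the sign of $B$ must be computed from the profile.

**Theorem 5.** *For all sufficiently large $q$, the critical square and disc kovatons have no stable daughters, and their transitions are first order.*

*Proof.* By Theorem 2, $K_0=0$, so $K$ is spanned by $\phi_1$ and $\phi_2$. Take $n=2$, $\alpha=\frac12$, $\beta=\frac56$ in Eq. (7):
$$
\overline B=-\frac49D(s)-\frac73[s^2]+4m[s]-m^2[1],\qquad m=\frac1M\int\rho s .
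$$
Pass to the variable $X=x/q$ and put $\sigma(X)=w(qX)^2$. Up to a common positive factor, $D(f)=\int\sigma|\nabla f|^2$ and $[f]=q^2\mu_1\int\sigma^2f$.

Normalize $\int\sigma^2\phi_i^2=1$. By Appendix A, every sequence $q\to\infty$ has a subsequence along which the $\phi_i$ converge to first Neumann eigenfunctions of the same parity, with vanishing tails. Thus $m$, $[s]$ and $[1]$ converge. The terms $D(s)$ and $[s^2]$ are lower semicontinuous and enter with negative coefficients. Writing $\langle\cdot\rangle$ for the mean over $\Omega$,
$$
\limsup\frac{\overline B}{\nu_1|\Omega|}\le J:=3\langle s\rangle^2-\frac73\langle s^2\rangle-\frac4{9\nu_1}\langle|\nabla s|^2\rangle ,
$$
where $s$ now denotes the limit. The sign of $J$ does not depend on the normalization of $s$.

For the square, $\phi_i\propto\sin(\pi X_i/2)$ and $\nu_1=\pi^2/4$. We may take $s=\frac12-\frac14(\cos\pi X_1+\cos\pi X_2)$, which gives
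$$
J=\frac34-\frac{35}{48}-\frac19=-\frac{13}{144}.
$$
For the disc, Appendix B shows that $J<0$. Hence (c) holds for large $q$, and Proposition 1 and Corollary 1 apply. ∎

For wide kovatons, the stable daughter branches expected in Ref. [2] therefore do not exist near the bifurcation. The asymmetric states run backward in mass and are unstable.

## VI. Three dimensions

In 3D no information about the profile is needed.

**Theorem 6.** *Let $G$ be the symmetry group of the cube or of the sphere. Every $G$-invariant nodeless state of the attractive GPE, in every bounded $G$-invariant trap on $\mathbb R^3$, has no stable daughters.*

*Proof.* Suppose that neither (a) nor (b) of Proposition 1 holds. Lemma 3 then supplies three zero modes, which are orthogonal and of equal norm by symmetry. Equation (8) gives (c). ∎

A symmetric attractive condensate in such a trap can thus never pass continuously into a stable symmetry-broken state. The theorem needs no transversality or simplicity assumption, and it allows symmetric and asymmetric modes to become marginal together.

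**Corollary 2.** *Cube and ball kovatons have no stable daughters, for every $q>0$ and every mass. The transition at $M_c$ is first order for the cube when $q\ge5$, and for the ball when $q$ is sufficiently large.*

*Proof.* The first claim is Theorem 6. For the second, $K_0=0$ by Lemma 1 or Theorem 2. Then $K_1\ne0$, Eq. (8) gives (c), and Corollary 1 applies. ∎

## VII. Conclusions

We have replaced the numerical stability results of Ref. [2] by a threshold that holds for every width in up to three dimensions, with an exact count of unstable modes. We have also shown that the continuous transition seen there in 1D does not extend to wide kovatons in 2D or 3D. In 3D the obstruction is Eq. (8), and it applies to every bounded trap with cubic or spherical symmetry.

The results have the following limits.

- Instability means a positive BdG eigenvalue throughout.
- The statements on daughter branches are local and do not exclude distant stable states.
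- The width required in Theorem 5 is not explicit, so the order of the 2D transitions at $q=5$ is not decided here.
- For narrow 3D kovatons we have not determined whether the first marginal mode is symmetric. Theorem 6 holds in either case.

## Appendix A: The wide limit

Let $\sigma(X)=w(qX)^2$ and $q\ge1$. The quotient (3) equals $q^{-2}\int\sigma|\nabla f|^2/\int\sigma^2f^2$. We have $\sigma\le1$ everywhere. On $\Omega$, $\sigma$ is bounded below uniformly in $q$ and tends to $1$ pointwise.

Let $Y(X)$ be the point of $\overline\Omega$ nearest to $X$. Both $Y$ and $\nabla\cdot Y$ are bounded. For $x\ge0$ we have $p(x)\le0$, and for $x\ge q$ we have $p(x)\le-\tanh2q$. Hence $-Y\cdot\nabla\sigma\ge0$ everywhere, and $-Y\cdot\nabla\sigma\ge q\sigma$ outside $\Omega$. Integration by parts gives
$$
q\int_{\Omega^c}\sigma f^2\le\int\sigma\,\nabla\cdot(Yf^2)\le C\int\sigma(f^2+|\nabla f|^2). \tag{A1}
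$$
Taking $f=1$ shows that $\|w\|_2^2=q^d(|\Omega|+o(1))$.

*Upper bound.* Extend the first $j$ nonconstant Neumann eigenfunctions to $H^1(\mathbb R^d)$ and subtract their $\sigma$-weighted means. Dominated convergence and min-max give $\limsup q^2\mu_j\le\nu_j$.

*Lower bound.* Take the first $j$ eigenfunctions of Eq. (3), orthonormal for the weight $\sigma^2$. They are bounded in $H^1(\Omega)$, and Eq. (A1) gives $\int_{\Omega^c}\sigma f^2=O(1/q)$ for each of them. Along subsequences they converge weakly in $H^1(\Omega)$ and strongly in $L^2(\Omega)$. The limits are orthonormal and have mean zero. Lower semicontinuity on their span gives $\nu_j\le\liminf q^2\mu_j$.

For $j=1$, the same argument shows that every limit of minimizers is a first Neumann eigenfunction. For the cube and the ball in any dimension, these are odd under $X\to-X$. So for large $q$ no minimizer is even in every coordinate. This proves Theorem 2.

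## Appendix B: The sign of $J$ for the disc

Here $\sqrt{\nu_1}=1.841184\ldots$ is the first zero of $J_1'$, and we may take $s=J_1(\sqrt{\nu_1}\,r)^2$. Put $Z=\nu_1/4=0.847489\ldots$ and $\tau=r^2$, which is uniformly distributed on $[0,1]$. Define
$$
c_0=\int_0^1s\,d\tau,\qquad c_1=\int_0^1(2\tau-1)s\,d\tau=\int_0^1\tau(1-\tau)s_\tau\,d\tau .
$$
The Bessel and Cauchy-Schwarz inequalities give
$$
\langle s^2\rangle\ge c_0^2+3c_1^2,\qquad
\frac{\langle|\nabla s|^2\rangle}{\nu_1}=\frac1Z\int_0^1\tau s_\tau^2\,d\tau\ge\frac{12c_1^2}Z .
$$
Therefore
$$
J\le\frac23c_0^2-\Big(7+\frac{16}{3Z}\Big)c_1^2 .
$$

The Taylor series of $J_1^2$ gives $s=\sum_{n\ge1}(-1)^{n-1}a_n(Z\tau)^n$, with
$$
a_n=\frac{(2n)!}{(n-1)!\,(n+1)!\,n!^2}=1,\ 1,\ \tfrac5{12},\ \tfrac7{72},\ \tfrac7{480},\ \tfrac{11}{7200},\ \dots
$$
The moments of $\tau^n$ in $c_0$ and $c_1$ are $1/(n+1)$ and $n/((n+1)(n+2))$. Both resulting series alternate with decreasing terms. Rounding each term in the safe direction,
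$$
c_0\le0.42375-0.23941+0.06341-0.01003+0.00107=0.23879,
$$
$$
c_1\ge0.14124-0.11971+0.03804-0.00669+0.00075-0.00007=0.05356 .
$$
Since $7+16/(3Z)>13.29$, we conclude that $J<0.03802-0.03812<0$.
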